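\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\fc}{\mathfrak c}
\newcommand{\rU}{\mathrm U}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
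\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the Non-Chiral Conformal Limit of the Chern-Simons Matrix Model, the WZW Field, and Non-Abelian Bosonization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chern-Simons matrix model on a cylinder is a gas of $N=nL$ particles on a ring, with spins in $S^k\bC^n$ and an inverse square interaction. We prove that for all $n,k\ge1$ its low energy limit is the non-chiral $\rU(n)$ Wess-Zumino-Witten model at level $k$. The long wave part of the spin density converges to the sum of the left and right currents. The part that oscillates at wave number $2k_F=L$, divided by an explicit multiple of $L^{k/(k+n)}$, converges to the group valued primary field $g$. All ground state and thermal correlation functions of these observables converge.

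We compute the structure constants of $g$ from the microscopic wave functions, and show that they are the unique solution of the crossing equations. Thus the matrix model produces a local conformal field theory, and not only the chiral current algebra obtained by Hu, Li, Ye and Zhou. The main estimate is an energy bound uniform in $L$. It is proved by following a domain wall across the Fermi sea with a quantum Lax operator.
\end{abstract}

\tableofcontents

\section{Introduction}

Dorey, Tong and Turner introduced a $\rU(N)$ matrix model, with $n$ flavours and level $k$, whose ground states are non-Abelian quantum Hall states \cite{DTT1}. They argued in \cite{DTT2} that it becomes a Wess-Zumino-Witten (WZW) model as $N\to\infty$. Hu, Li, Ye and Zhou proved the chiral statement \cite[Theorem E]{HLYZ}: the Hilbert spaces converge to one integrable module of $\widehat{\gl}_n$, and the operators $A^aX^pB_b$ with $p$ fixed, together with their rescaled adjoints, converge to the currents.

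The currents are only the symmetry of the WZW model. Its basic observable is the group valued field $g$ \cite{Witten,KZ}. This field has an anomalous dimension, it moves between different modules, and it couples left and right movers with coefficients dictated by locality. Non-Abelian bosonization predicts that, in a one-dimensional quantum system governed by a WZW model, $g$ is the part of the spin density that oscillates at twice the Fermi momentum. This is the origin of the critical exponents of Affleck and Haldane \cite{AH}.

To see both chiralities one puts the matrix model on a cylinder, which makes $X$ unitary \cite{Poly}. The eigenvalues $e^{i\theta_1},\dots,e^{i\theta_N}$ of $X$ are then particles on a ring with spins in $S^k\bC^n$, and the Hamiltonian is the higher-spin Calogero-Sutherland operator
\begin{equation}\label{eq:H}
H=-\sum_{i=1}^N\frac{\partial^2}{\partial\theta_i^2}+\sum_{i<j}\frac{\Omega_{ij}+k}{2\sin^2\frac{\theta_i-\theta_j}2},
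\qquad \Omega_{ij}=\sum_{a,b}E_i(e_{ab})E_j(e_{ba}).
\end{equation}
Here $E_i$ is the action of $\gl_n$ on the $i$-th spin. For $n=2$ the particles have spin $k/2$, and $\Omega_{ij}+k$ is the square of the total spin of the pair. Models of this kind go back to \cite{MP}. The relation to the matrix model is discussed in \cite{BM}, and the spectrum is \cite[Theorem G]{HLYZ}.

Throughout the paper $n,k\ge1$ are fixed, and
\[
N=nL,\qquad \kappa=k+n,\qquad \Lambda=\kappa L,\qquad \Delta=\frac n\kappa .
\]
The Fourier modes of the spin and charge densities are
\begin{equation}\label{eq:S}
S_p(t)=\sum_{i=1}^N\bigl(E_i(t)+\tr t\bigr)e^{ip\theta_i},\qquad t\in\gl_n,\ p\in\bZ,
\end{equation}
and twice the Fermi momentum is $L$. The prediction of bosonization takes the form
\begin{equation}\label{eq:bos}
\sum_pS_p(t)e^{-ip\theta}\approx\Lambda\tr t+j(t;\theta)
+\kappa ZL^{1-\Delta}\Bigl(e^{-iL\theta}g(t;\theta)+e^{iL\theta}g(t^*;\theta)^*\Bigr)+\cdots,
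\end{equation}
where $j$ is the sum of the two currents, $Z$ is a constant, and the dots are higher harmonics. We prove that each displayed harmonic of \eqref{eq:bos} is correct inside arbitrary space-time correlation functions, and we find $Z$.

For $n=1$ or $k=1$ the limit is a theory of free bosons. In those cases dynamical two-point functions were computed exactly in \cite{Ha,KYA,Uglov1}. Other rigorous scaling limits, such as those of the Ising model \cite{CHI} and the six-vertex model \cite{DKLM}, are also built on free fields. For $n,k\ge2$ the closest earlier results are \cite{HLYZ} and Uglov's Yangian action on integrable modules \cite{Uglov2}. Both are chiral, and neither involves a primary field.

\subsection{Techniques and outline}

Section \ref{sec:model} defines the two sides of the limit. Let $E_0$ be the ground state energy and put $\sH_L=(H-E_0)/\Lambda$. Fix a smooth function $\chi$ supported in $[-\frac12,\frac12]$ with $\chi(0)=1$. With $\mathring S_p(t)=S_p(t)-\delta_{p,0}\Lambda\tr t$, define
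\begin{equation}\label{eq:micro}
j^L(t;\theta)=\sum_p\chi\Bigl(\frac pL\Bigr)\mathring S_p(t)e^{-ip\theta},\qquad
g^L(t;\theta)=\frac{L^{\Delta-1}}{\kappa Z}\sum_p\chi\Bigl(\frac pL\Bigr)S_{L+p}(t)e^{-ip\theta},
\end{equation}
where
\begin{equation}\label{eq:Z}
\gamma(x)=\frac{\Gamma(1+x/\kappa)}{\Gamma(1-x/\kappa)},\qquad
Z=\Bigl[\Gamma\bigl(1+\tfrac1\kappa\bigr)\Gamma\bigl(1-\tfrac1\kappa\bigr)\gamma(n)\Bigr]^{1/2}.
\end{equation}
These are local one-body observables: the plain and the staggered density, averaged around $\theta$ on the scale of the interparticle distance. The WZW model has the state space
\[
\cW=\bigoplus_{\nu\in P_k}\mathbb L_\nu\otimes\mathbb L_{\nu^*},\qquad
P_k=\{\nu\in\bZ^n:\nu_1\ge\dots\ge\nu_n\ge\nu_1-k\},
\]
where $\mathbb L_\nu$ is the integrable $\widehat\gl_n$-module with highest weight $\nu$. Its Hamiltonian is $\sH=\cL_0+\bar\cL_0$.

Section \ref{sec:spectrum} sorts the states of the gas into classes that match the graded pieces of $\cW$. In Section \ref{sec:operators} we write the density as a matrix of operators $\sA^*U^p\sA$. The unitary operator $U$ acts on states with one marked particle, and adds one box to the Young diagram that labels an eigenspace of $H$. A Lax operator $D$ records where the box is added. A similar operator was used for Jack polynomials by Nazarov and Sklyanin \cite{NS}.

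Section \ref{sec:wave} finds the states that become primary. Put $\ell_a(\nu)=\nu_a+1-a$. For $\nu,\nu+\epsilon_a\in P_k$ let
\begin{equation}\label{eq:c}
c_{\nu,a}=\Biggl[\frac1{\gamma(n)}\prod_{b=1}^n\frac{\gamma(\ell_a(\nu)-\ell_b(\nu)+1)}{\gamma(\ell_a(\nu)-\ell_b(\nu))}\Biggr]^{1/2}>0 .
\end{equation}
Let $\cP_\nu\subset L^2(\rU(n))$ be the space of matrix coefficients of the irreducible representation $V_\nu$, and write $u(t)=\sum_{a,b}t_{ab}u_{ab}$.

\begin{customthm}{A}[Section \ref{sec:wave}]\label{thm:A}
For $\nu\in P_k$ and large $L$ there is an explicit, asymptotically isometric map $\varphi\mapsto\widehat\Psi_\varphi$ from $\cP_\nu$ into an eigenspace of $H$. For $\varphi\in\cP_\nu$ and $\varphi'\in\cP_{\nu+\epsilon_a}$ with $\nu+\epsilon_a\in P_k$,
\[
\langle\widehat\Psi_{\varphi'},S_L(t)\widehat\Psi_\varphi\rangle
=\kappa ZL^{1-\Delta}\Bigl(c_{\nu,a}\int_{\rU(n)}\overline{\varphi'(u)}\,u(t)\,\varphi(u)\,du+o(1)\Bigr).
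\]
\end{customthm}

The proof uses a block version of the Killip-Nenciu recursion \cite{KN}. See \cite{GR} for the case of Haar measure and \cite{RV} for related Hermitian block ensembles.

Section \ref{sec:bounds} contains the main estimate. Between two states of low energy, $U^L$ has to carry a domain wall from one Fermi point to the other. At the $m$-th step the wall loses, to leading order, at least a fraction $\frac\Delta{2m}+\frac\Delta{2(L-m)}$ of its amplitude. These losses accumulate to the factor $L^{-\Delta}$.

\begin{customthm}{B}[Section \ref{sec:bounds}]\label{thm:B}
Let $q=n+13$ and $\|t\|\le1$. If $O^L$ is $j^L(t;\theta)$ or $g^L(t;\theta)$, then
\[
\bigl\|(1+\sH_L)^{-q}\,O^L\,(1+\sH_L)^{-q}\bigr\|\le C
\]
with $C$ independent of $L$, $t$ and $\theta$.
\end{customthm}

In Section \ref{sec:limit} we derive the two current algebras and the Ward identities in the limit, and obtain our main result.

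\begin{customthm}{C}[Theorem \ref{thm:limit}, Section \ref{subsec:corr}]\label{thm:C}
Let each of $O_1^L,\dots,O_r^L$ be the identity or one of $j^L(t;\theta)$, $g^L(t;\theta)$, $g^L(t;\theta)^*$, with its own $t$ and $\theta$. Let $O_1,\dots,O_r$ be the corresponding fields of the WZW model. If $\operatorname{Re}\tau_i>0$ for all $i$, then
\begin{align*}
\lim_{L\to\infty}\Tr\bigl(O_1^Le^{-\tau_1\sH_L}\cdots O_r^Le^{-\tau_r\sH_L}\bigr)
&=\Tr_{\cW}\bigl(O_1e^{-\tau_1\sH}\cdots O_re^{-\tau_r\sH}\bigr),\\
\lim_{L\to\infty}\bigl\langle O_1^Le^{-\tau_1\sH_L}O_2^L\cdots e^{-\tau_{r-1}\sH_L}O_r^L\bigr\rangle
&=\bigl\langle O_1e^{-\tau_1\sH}O_2\cdots e^{-\tau_{r-1}\sH}O_r\bigr\rangle ,
\end{align*}
where the brackets are ground state expectations. The second limit also holds in real time, in the sense of tempered distributions.
\end{customthm}

We define $g$ using the constants \eqref{eq:c}, which come from the gas. Section \ref{sec:applications} shows that this is the field of Knizhnik and Zamolodchikov.

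\begin{customthm}{D}[Section \ref{subsec:locality}]\label{thm:D}
The primary field $g$ with structure constants \eqref{eq:c} is local. Up to a scalar factor and a choice of phase in each summand of $\cW$, it is the only local primary field on $\cW$ with charge $\bC^n\otimes\overline{\bC^n}$.
\end{customthm}

\begin{remark}
The space $\cW$ is the sector of winding number zero of the $\rU(n)$ model. Every integrable $\widehat{\mathfrak{sl}}_n$-module of level $k$ occurs in it. We do not treat particle numbers not divisible by $n$, or the higher harmonics in \eqref{eq:bos}. The limit is taken at distances comparable to the length of the ring.
\end{remark}

Appendix \ref{sec:app} proves the hypergeometric identity needed for Theorem \ref{thm:D}.

\section{Definition of the Model}\label{sec:model}

Constants $C$, and those implied by $O(\cdot)$, never depend on $L$. For an integer vector $\lambda$ we write $|\lambda|$ for the sum of its entries. The order $\le$ is componentwise, and $\preceq$ is the dominance order. If $O(t)$ is an operator depending linearly on $t\in\gl_n$, we write
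\[
\mathbf O=\sum_{a,b}e_{ba}\otimes O(e_{ab}),\qquad\text{so that}\qquad O(t)=\tr(t\,\mathbf O).
\]

\subsection{The matrix model on the cylinder}

Let $X\in\rU(N)$. Let $A=(A^a_i)$ be a complex $n\times N$ matrix with rows $A^a$, and put $B^i_a=\partial/\partial A^a_i$. The Hilbert space $\cH^L$ consists of the functions $f(X,A)$, polynomial in $A$, with
\[
f(h^{-1}Xh,Ah)=(\det h)^kf(X,A)\quad(h\in\rU(N)),\qquad
\|f\|^2=\int|f|^2e^{-\tr AA^*}\,dA\,dX<\infty .
\]
It is the completion of the space $\cH_N(n,k)[\det X^{-1}]$ of \cite{HLYZ}, with Haar measure for $X$ in place of the Gaussian measure.

By the Peter-Weyl theorem $\cH^L=\bigoplus_\lambda\cH_\lambda$, where $\cH_\lambda$ consists of the functions that depend on $X$ through matrix coefficients of the $\rU(N)$-module $V_\lambda$. We let $H$ act on $\cH_\lambda$ by
\begin{equation}\label{eq:eig}
\sum_{i=1}^N\Bigl(\lambda_i+\frac{N+1}2-i-\frac{k(L-1)}2\Bigr)^2,
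\end{equation}
and we set
\[
S_p(e_{ab})=A^aX^pB_b+\delta_{ab}\Tr X^p .
\]
Then $S_p(t)^*=S_{-p}(t^*)$ and $[S_p(s),S_q(t)]=S_{p+q}([s,t])$.

Restrict $f$ to diagonal $X$ and multiply it by $e^{-ik(L-1)\sum\theta_i/2}\prod_{i<j}\sin\frac{\theta_i-\theta_j}2$. By \cite[Section 6.1]{HLYZ} the operators $H$ and $S_p$ become \eqref{eq:H} and \eqref{eq:S}. The wave functions acquire the sign $(-1)^{k+1}$ under an exchange of particles, and $(-1)^{N-1+k(L-1)}$ when one particle goes around the ring. This specifies the self-adjoint operator meant in \eqref{eq:H}.

\subsection{The WZW model}\label{subsec:wzw}

We use the current algebra
\begin{equation}\label{eq:KM}
[J_p(s),J_q(t)]=J_{p+q}([s,t])+p\,\delta_{p+q,0}\,(s,t),\qquad (s,t)=k\tr st+\tr s\tr t,
\end{equation}
with $J_p(t)^*=J_{-p}(t^*)$. It is $\widehat{\mathfrak{sl}}_n$ at level $k$ together with a Heisenberg algebra. For $\nu\in P_k$ let $\mathbb L_\nu=\bigoplus_{d\ge0}\mathbb L_\nu(d)$ be the irreducible unitary module with $\mathbb L_\nu(0)=V_\nu$. The Sugawara operator $\cL_0$ acts on $\mathbb L_\nu(d)$ by $h_\nu+d$, where
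\[
h_\nu=\frac1{2\kappa}\sum_a\nu_a(\nu_a+n+1-2a)\ \ge\ \frac1{2\kappa}\sum_a\nu_a^2 .
\]
Put $\nu^*=(-\nu_n,\dots,-\nu_1)$ and $\cW_{\nu,d,\bar d}=\mathbb L_\nu(d)\otimes\mathbb L_{\nu^*}(\bar d)$. Operators on the second factor carry a bar. We identify the top level $\cW_{\nu,0,0}$ with $\cP_\nu$, so that $J_0$ and $\bar J_0$ act by
\[
(l(t)\varphi)(u)=\partial_\varepsilon|_0\,\varphi(e^{\varepsilon t^{\mathsf T}}u),\qquad
(r(t)\varphi)(u)=\partial_\varepsilon|_0\,\varphi(ue^{-\varepsilon t^{\mathsf T}}).
\]
A \emph{field} is a sesquilinear form on the algebraic sum of the spaces $\cW_{\nu,d,\bar d}$.

\begin{lemma}\label{lem:unique}
A field that commutes with all $J_p(s)-J_0(s)$ and $\bar J_p(s)-\bar J_0(s)$, and vanishes between top levels, is zero.
\end{lemma}

\begin{proof}
For such a field $\psi$ and $p>0$ we have
$\langle v',\psi J_{-p}v\rangle=\langle v',\psi J_0v\rangle+\langle(J_{-p}-J_0)^*v',\psi v\rangle$.
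The same holds for $\bar J$, and with the two vectors interchanged. Now use induction on the sum of the levels.
\end{proof}

\begin{definition}\label{def:g}
The WZW field $g(t)$, linear in $t\in\gl_n$, is determined by the Ward identities
\begin{equation}\label{eq:primary}
[J_p(s),g(t)]=g(st),\qquad[\bar J_p(s),g(t)]=-g(ts)\qquad(p\in\bZ)
\end{equation}
and by
\begin{equation}\label{eq:top}
\langle\varphi',g(t)\varphi\rangle=c_{\nu,a}\int_{\rU(n)}\overline{\varphi'(u)}\,u(t)\,\varphi(u)\,du
\qquad(\varphi\in\cP_\nu,\ \varphi'\in\cP_{\nu+\epsilon_a}),
\end{equation}
the other matrix elements between top levels being zero. We put
\[
g(t;\theta)=e^{-i\theta(\cL_0-\bar\cL_0)}g(t)e^{i\theta(\cL_0-\bar\cL_0)},\qquad
j(t;\theta)=\sum_p\bigl(J_{-p}(t)+\bar J_p(t)\bigr)e^{-ip\theta}.
\]
\end{definition}

Uniqueness follows from Lemma \ref{lem:unique}, and existence is part of the proof of Theorem \ref{thm:limit}. A solution of \eqref{eq:primary} is called a primary field with charge $\bC^n\otimes\overline{\bC^n}$. By the Pieri rule, every such field satisfies \eqref{eq:top} with some complex constants in place of $c_{\nu,a}$.

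\section{Hilbert Space and Spectrum}\label{sec:spectrum}

We have $\cH_\lambda\cong\Hom_{\rU(N)}(V_{\lambda+k},V_\lambda\otimes\bC[A])$. By the Pieri rule this $\gl_n$-module has a weight basis labelled by the semistandard tableaux of shape $(\lambda+k)/\lambda$ with entries in $\{1,\dots,n\}$. It is nonzero exactly when $\lambda$ is \emph{admissible}, meaning that $\lambda_i\ge\lambda_{i+n}+k$ for all $i$; compare \cite[Section 8.2]{HLYZ}.

Cut $\lambda$ into blocks $\nu^1,\dots,\nu^L\in\bZ^n$ by
\[
\lambda_{(b-1)n+a}=k(L-b)+\nu^b_a .
\]
Admissibility says that $\nu^1\ge\dots\ge\nu^L$. Put $\delta_b=|\nu^b|-|\nu^{b+1}|\ge0$. The term with $i=(b-1)n+a$ in \eqref{eq:eig} is the square of $\kappa(\frac{L+1}2-b)+\nu^b_a+\frac{n+1}2-a$. Summation by parts therefore gives
\begin{equation}\label{eq:energy}
\sH_L|_{\cH_\lambda}=\sum_{b=1}^{L-1}\frac{b(L-b)}L\,\delta_b+\frac2L\sum_{b=1}^Lh_{\nu^b}.
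\end{equation}
In particular the ground state is unique, and all its blocks are zero.

Let $b_0=\lceil L/2\rceil$. The \emph{class} of $\lambda$ is the triple $\fc=(\nu,d,\bar d)$ with
\[
\nu=\nu^{b_0},\qquad d=\sum_{b<b_0}(|\nu^b|-|\nu|)=\sum_{b<b_0}b\,\delta_b,\qquad
\bar d=\sum_{b>b_0}(|\nu|-|\nu^b|)=\sum_{b\ge b_0}(L-b)\,\delta_b .
\]
Its \emph{size} is $\|\fc\|=1+\|\nu\|_1+d+\bar d$. Let $\cH^L_\fc$ be the sum of the $\cH_\lambda$ in the class. Note that
\begin{equation}\label{eq:bulk}
\nu^b=\nu\quad\text{for }d<b\le L-\bar d,\qquad\quad\sum_b|\nu^b|=L|\nu|+d-\bar d .
\end{equation}
For a fixed class and large $L$, dominance of $\lambda$ forces $\nu\in P_k$.

We use the following known character formula. A tableau of shape $(\lambda+k)/\lambda$ is a chain of $n+1$ interlacing sequences from $\lambda$ to $\lambda+k$. For semi-infinite $\lambda$ this is an affine Gelfand-Tsetlin pattern, or equivalently a cylindric plane partition.

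\begin{theorem}[{\cite[Section 4]{Tingley}; see also \cite[Section 3]{FFNR} and \cite{BMRT}}]\label{thm:char}
Let $\nu\in P_k$. Consider the sequences $\lambda_1\ge\lambda_2\ge\cdots$ with $\lambda_{(b-1)n+a}=\nu^b_a-kb$, where $\nu^b=\nu$ for large $b$ and $\sum_b(|\nu^b|-|\nu|)=d$. The total number of semistandard tableaux with entries in $\{1,\dots,n\}$ on the shapes $(\lambda+k)/\lambda$ is $\dim\mathbb L_\nu(d)$.
\end{theorem}

\begin{proposition}\label{prop:spectrum}
\begin{enumerate}
\item For a fixed class $\fc=(\nu,d,\bar d)$ with $\nu\in P_k$ and large $L$, we have $\dim\cH^L_\fc=\dim\cW_\fc$. On this space $\sH_L=2h_\nu+d+\bar d+O(1/L)$.
\item For all $L$ and $\fc$ we have $\|\fc\|\le C(1+\sH_L)$ on $\cH^L_\fc$, and $\dim\cH^L_\fc\le e^{C\sqrt{\|\fc\|}}$.
\item Let $\sigma$ be the number of $b$ with $\delta_b>0$. Then $\|\bS_0-\Lambda\|\le C(1+\sigma)$ on $\bC^n\otimes\cH_\lambda$.
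\end{enumerate}
\end{proposition}

\begin{proof}
Call a nonempty column of $(\lambda+k)/\lambda$ short if its height is less than $n$. If a short column starts in row $i+1$ with $1\le i\le N-n$, then $\lambda_i>\lambda_{i+n}+k$, so $i$ lies in a block with $\delta_b>0$. At most $k$ columns start in each row. Hence there are at most $kn(\sigma+1)$ short columns.

A column of height $n$ has only one filling, and this filling puts no condition on its neighbours. So each weight of $\cH_\lambda$ is $(kL,\dots,kL)+O(1+\sigma)$, which proves (3). We also get $\dim\cH_\lambda\le e^{C(1+\sigma)}$.

By \eqref{eq:energy}, $d+\bar d\le2\sH_L$, and some block satisfies $\sum_a(\nu^b_a)^2\le\kappa\sH_L$. Since $\|\nu^b-\nu\|_1\le d+\bar d$, the first part of (2) follows. A weight $\lambda$ in the class is described by $2n$ partitions of total size $d+\bar d$, and $\sigma\le C\sqrt{d+\bar d}$. This gives the second part.

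For a fixed class and large $L$, the blocks near the two ends can be chosen independently. The two ends of the shape are separated by columns of height $n$, so the number of tableaux factorizes. By Theorem \ref{thm:char} the upper end contributes $\dim\mathbb L_\nu(d)$. Rotating the shape by $180^\circ$, we see that the lower end contributes $\dim\mathbb L_{\nu^*}(\bar d)$. The energy is read off from \eqref{eq:energy}.
\end{proof}

\section{Operators}\label{sec:operators}

\subsection{The Lax operator}

Let $\cK^L$ be defined like $\cH^L$, but for row vectors $F=(F_1,\dots,F_N)$ with
\begin{equation}\label{eq:marked}
F(h^{-1}Xh,Ah)=(\det h)^kF(X,A)\,h .
\end{equation}
These are the states with one marked particle. Again $\cK^L=\bigoplus_\lambda\cK_\lambda$. Define
\[
\sA:\bC^n\otimes\cH^L\to\cK^L,\quad e_a\otimes f\mapsto A^af,\qquad\qquad UF=FX .
\]
The operator $U$ is unitary, $\sA$ preserves $\lambda$, and
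\begin{equation}\label{eq:AUA}
\bS_p=\sA^*U^p\sA,\qquad\|\sA\|^2=\|\bS_0\|\le CL .
\end{equation}
Let $\partial_{mi}$ and $\partial'_{mi}$ be the derivatives in the directions $e_{mi}X$ and $Xe_{mi}$. On the algebraic sum of the $\cK_\lambda$ put
\[
(DF)_m=NF_m+\sum_i\partial_{mi}F_i,\qquad(D'F)_m=\sum_i\partial'_{mi}F_i .
\]
The Leibniz rule gives $D'=UDU^{-1}$. Both operators preserve each $\cK_\lambda$.

\begin{lemma}\label{lem:edges}
There is an orthogonal decomposition $\cK_\lambda=\bigoplus_\mu\cK_{\lambda\mu}$ over the dominant weights $\mu=\lambda+\epsilon_i$, with $U\cK_{\lambda\mu}\subset\cK_\mu$. Let $i=(b-1)n+a$. Then
\begin{equation}\label{eq:D}
D=\kappa(L-b)+n+\ell_a(\nu^b(\lambda))\quad\text{on }\cK_{\lambda\mu}.
\end{equation}
If $\cK_{\lambda\mu}\ne0$, then $\lambda$ and $\mu$ are admissible, and
\begin{equation}\label{eq:allowed}
\nu^{b-1}_a(\lambda)>\nu^b_a(\lambda)\ \text{ unless }b=1,\qquad
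\nu^b_a(\mu)>\nu^{b+1}_a(\mu)\ \text{ unless }b=L .
\end{equation}
\end{lemma}

\begin{proof}
An element of $\cK_\lambda$ has the form $F_i=\Tr_{V_\lambda}\Theta(e_i\otimes X\,\cdot\,)$ for an intertwiner
\[
\Theta:\bC^N\otimes V_\lambda\to V_\lambda\otimes\bC[A]\otimes{\det}^{-k}.
\]
Let $\cK_{\lambda\mu}$ consist of the $\Theta$ supported on $V_\mu\subset\bC^N\otimes V_\lambda$. Then $FX$ is a matrix coefficient of $V_\mu$. The operator $D-N$ composes $\Theta$ with $\sum e_{im}\otimes e_{mi}$, which acts on $V_\mu$ by $\lambda_i+1-i$. This is \eqref{eq:D}. Finally $\cK_{\lambda\mu}\cong\Hom(V_{\mu+k},V_\lambda\otimes\bC[A])$ vanishes unless $\lambda_m\ge\mu_{m+n}+k$ for all $m$. This gives the remaining assertions.
\end{proof}

So a box can be added or removed only at an end of $\lambda$, or at a place where two consecutive blocks differ. In particular, for fixed $p$ and large $L$, the operator $S_p$ maps a fixed class into finitely many fixed classes with the same $\nu$.

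\subsection{Commutation relations}

Differentiating \eqref{eq:marked} at $h=1$ gives
\[
\Bigl(\partial'_{mi}-\partial_{mi}+\sum_aA^a_mB^i_a\Bigr)F_j=k\delta_{mi}F_j+\delta_{ij}F_m .
\]
Put $j=i$ and sum over $i$. The moment map constraint becomes
\begin{equation}\label{eq:lax}
D-D'+k=\sA\sA^* .
\end{equation}
Define $\bM_{m,m'}=\Lambda^{-1}\sA^*U^mDU^{m'}\sA$ for $m,m'\in\bZ$, so that $\bM_{m,m'}^*=\bM_{-m',-m}$. In the next lemma $t$ acts on the auxiliary factor $\bC^n$. The second identity is a loop version of a relation of the deformed double current algebra used in \cite{HLYZ}.

\begin{lemma}
For $q\ge0$,
\begin{align}
\bM_{m,m'}-\bM_{m+1,m'-1}&=\Lambda^{-1}\bigl(\bS_m\bS_{m'}-k\bS_{m+m'}\bigr),\label{eq:shift}\\
[S_q(t),\bM_{m,m'}]&=\bM_{m,m'+q}\,t-t\,\bM_{m+q,m'}\notag\\
&\quad-\Lambda^{-1}\Bigl(\sum_{i=0}^{q-1}\bS_{m+i}\,t\,\bS_{m'+q-i}+q\,(\tr t)\,\bS_{m+m'+q}\Bigr).\label{eq:comm}
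\end{align}
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:lax}. For the second, let $S_q(t)$ act on $\cK^L$ componentwise. It commutes with $U$, and
\[
[S_q(t),\sA]=U^q\sA t,\qquad[S_q(t),\sA^*]=-t\sA^*U^q .
\]
From $\partial_{mj}X^q=\sum_{i=0}^{q-1}X^ie_{mj}X^{q-i}$ we get
\[
[D,S_q(t)]=\sum_{i=0}^{q-1}U^i\sA\,t\,\sA^*U^{q-i}+q\,(\tr t)\,U^q .
\]
Now apply the Leibniz rule to $\sA^*U^mDU^{m'}\sA$.
\end{proof}

\section{Wave Functions}\label{sec:wave}

\subsection{Primary states}

Let $K(X,A)$ be the determinant of the $N\times N$ matrix with block rows $A,AX,\dots,AX^{L-1}$. Where $K\ne0$, define an $n\times n$ matrix $\sG=\sG(X,A)$ by
\[
AX^L\equiv\sG A\quad\text{modulo the rows of }AX,\dots,AX^{L-1}.
\]
Extend $\varphi\in\cP_\nu$ holomorphically to $\mathrm{GL}_n$ and put
\[
\Psi_\varphi=K^k\,\varphi(\sG).
\]
For $\varphi=1$ this is the ground state of \cite{DTT1}.

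\begin{proposition}\label{prop:primary}
For $\nu\in P_k$ and large $L$, the map $\Psi$ is a bijection from $\cP_\nu$ to $\cH^L_{\nu,0,0}$. Under this identification
\begin{equation}\label{eq:zero}
\bS_0=\Lambda+\mathbf l+\mathbf r,\qquad D\sA=\sA(\Lambda-k+\mathbf l),\qquad D'\sA=-\sA\,\mathbf r .
\end{equation}
\end{proposition}

\begin{proof}
A determinant with rows $A^{a_i}X^{m_i}$, where $m_1\ge\dots\ge m_N\ge0$, depends on $X$ through matrix coefficients of $\bigotimes_{p\ge1}\bigwedge^{\#\{i:m_i\ge p\}}\bC^N$. Indeed, one can form the wedge product in order of decreasing $m_i$, applying $X$ between the stages. So only weights $\lambda\preceq(m_1,\dots,m_N)$ occur in it.

A minor of $\sG$ multiplied by $K$ is such a determinant, with some rows of $A$ replaced by rows of $AX^L$. In particular $\det\sG=\pm\det X$. Since $\nu_1-\nu_n\le k$, the function $\varphi$ is $\det^{\nu_n}$ times a combination of products of at most $k$ minors, whose sizes are the column lengths of $\nu-\nu_n$. Hence $\Psi_\varphi\in\cH^L$, and it involves only weights $\lambda$ dominated by the weight with blocks $\nu,\dots,\nu$.

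Such a $\lambda$ has $|\nu^1|\le|\nu|$ and $\sum_b|\nu^b|=L|\nu|$. By admissibility all its blocks are equal to one weight $\tilde\nu\preceq\nu$. The map $\Psi$ is injective, because $\sG$ takes every unitary value on block cyclic shifts. By Proposition \ref{prop:spectrum}(1) it is a bijection
\[
\bigoplus_{\tilde\nu\preceq\nu}\cP_{\tilde\nu}\longrightarrow\bigoplus_{\tilde\nu\preceq\nu}\cH^L_{\tilde\nu,0,0}.
\]

The substitution $A\mapsto hA$ multiplies $K$ by $(\det h)^L$ and conjugates $\sG$ by $h$. This gives the first identity in \eqref{eq:zero}. The $m$-th component of $(D-N)\sA(e_a\otimes f)$ is the derivative of $f$ along $\delta X=e_mA^aX$. Put $y=Ae_m$. For $p\ge1$,
\[
\delta(AX^p)\equiv ye_a^{\mathsf T}\,AX^p\quad\text{modulo the rows of }AX,\dots,AX^{p-1}.
\]
Therefore
\begin{equation}\label{eq:var}
\delta K=(L-1)y_aK,\qquad\delta\sG=ye_a^{\mathsf T}\,\sG .
\end{equation}
This is the second identity, and the third follows from \eqref{eq:lax}.

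For large $L$ the operator $\sA$ is injective on these classes, and $\sA$, $D$, $D'$ preserve $\lambda$. So $\Psi^{-1}(\cH^L_{\nu,0,0})$ is stable under $l$ and $r$. It is a complement to $\bigoplus_{\tilde\nu\prec\nu}\cP_{\tilde\nu}$. The $\cP_{\tilde\nu}$ are pairwise inequivalent irreducible modules, so this complement is $\cP_\nu$.
\end{proof}

\subsection{Form factors}

Let $A_0=(1_n\ \,0)$. Write $\bE_L$ for the expectation with respect to Haar measure on $\rU(nL)$ weighted by $|K(X,A_0)|^{2k}$, and write $\sG=\sG(X,A_0)$. Define the first return function
\[
\Phi(z)=\sum_{m\ge1}\Phi_mz^m=zA_0X\bigl(1-z(1-A_0^*A_0)X\bigr)^{-1}A_0^* .
\]
Then $\sum_{m\ge1}z^mA_0X^mA_0^*=\sum_{p\ge1}\Phi(z)^p$.

For $u,v\in\rU(n)$, the substitution $X\mapsto(u\oplus1)X(v\oplus1)$ preserves the weighted measure and sends $(\sG,\Phi)$ to $(u\sG v,u\Phi v)$. For $K$ and $\sG$ this follows from \eqref{eq:var} when $v=1$, and it is clear when $v=u^{-1}$. Let $\nu$ and $\nu'=\nu+\epsilon_a$ lie in $P_k$. By Schur's lemma and the Pieri rule there are numbers $\mathsf a_L(\nu)$ and $\mathsf b_L$ with
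\begin{equation}\label{eq:ab}
\bE_L|\varphi(\sG)|^2=\mathsf a_L(\nu)\int|\varphi|^2du,\qquad
\bE_L\bigl[\overline{\varphi'(\sG)}\,\Phi_L\,\varphi(\sG)\bigr]=\mathsf b_L\int\overline{\varphi'(u)}\,u\,\varphi(u)\,du
\end{equation}
for $\varphi\in\cP_\nu$ and $\varphi'\in\cP_{\nu'}$. Taking $u$ scalar shows that the second expectation vanishes if $\Phi_L$ is replaced by a homogeneous polynomial of degree at least two in the coefficients of $\Phi$. So $\Phi_L$ may be replaced by $A_0X^LA_0^*$ in \eqref{eq:ab}.

\begin{lemma}\label{lem:product}
Put
\[
F_y(\mu,\nu)=\prod_{b,b'=1}^n\frac{y+b'-b}{y+\ell_b(\mu)-\ell_{b'}(\nu)}.
\]
Then $\mathsf a_L(\nu)=\prod_{m=1}^{L-1}F_{\kappa m}(\nu,\nu)$ and $\mathsf b_L=\prod_{m=1}^{L-1}F_{\kappa m}(\nu',\nu)$.
\end{lemma}

\begin{proof}
For $L=1$ we have $\sG=\Phi_1=X$, and both numbers are $1$. Let $L\ge2$. Our functions are invariant under conjugation by $1\oplus\rU(N-n)$. By the cosine-sine decomposition, a Haar unitary can therefore be replaced by
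\[
X=\left[\begin{pmatrix}\alpha&\rho\\\tilde\rho&-\alpha^*\end{pmatrix}\oplus1\right](1_n\oplus X'),\qquad
\rho=(1-\alpha\alpha^*)^{1/2},\quad\tilde\rho=(1-\alpha^*\alpha)^{1/2}.
\]
Here $X'$ is Haar distributed in $\rU(N-n)$. The $n\times n$ corner $\alpha$ is independent of $X'$, with density proportional to $\det(\rho^2)^{N-2n}$; see \cite{GR}. Primes will denote the functions attached to $X'$.

Let $A_1=(0\ \,1_n\ \,0)$, and let $\mathcal E_m$ be the span of the rows of $A_0,A_1X',\dots,A_1X'^m$. For any row $x$ we have $xX-x(1\oplus X')\in\mathcal E_1$. By induction $A_0X^m\equiv\rho A_1X'^m$ modulo $\mathcal E_{m-1}$. Also $A_0X^{-1}=\alpha^*A_0+\tilde\rho A_1$, and $A_0X^{L-1}\equiv\sG A_0X^{-1}$ modulo $\mathcal E_{L-2}$. This gives the first two of the identities
\[
|K|=(\det\rho)^{L-1}|K'|,\qquad\sG=\rho\,\sG'\tilde\rho^{-1},\qquad
\Phi=z\bigl(\alpha+\rho\,\Phi'(1+\alpha^*\Phi')^{-1}\tilde\rho\bigr).
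\]
The third is the Schur recursion, obtained by splitting a path at its visits to the second block.

By the first identity, $\alpha$ and $X'$ remain independent under $\bE_L$, and $X'$ has the law $\bE_{L-1}$. With $y=\kappa(L-1)$, the eigenvalues $x_i\in[0,1]$ of $\rho^2$ have density proportional to $\prod_ix_i^{y-n}\prod_{i<i'}(x_i-x_{i'})^2$. In $\Phi_L$ only the linear term $\rho\,\Phi'_{L-1}\tilde\rho$ contributes to \eqref{eq:ab}.

Let $\xi:\bC^n\otimes V_\nu\to V_{\nu'}$ be an equivariant coisometry. Apply \eqref{eq:ab} to the contraction $\Tr\bigl[\pi_{\nu'}(\sG)^*\,\xi\,(\Phi_L\otimes\pi_\nu(\sG))\,\xi^*\bigr]$, first for $L$ and then for $L-1$. We get
\[
\mathsf b_L\dim V_{\nu'}=\mathsf b_{L-1}\,\bE\int\Tr\Bigl[\pi_{\nu'}(\tilde\rho^{-1}u^*\rho^2u\tilde\rho)\,\xi\,\bigl(1\otimes\pi_\nu(\tilde\rho^{-2})\bigr)\,\xi^*\Bigr]du .
\]
The average of $\pi_{\nu'}(u^*\rho^2u)$ is a scalar, and so is the partial trace of $\xi^*\xi$ over $\bC^n$. Writing $s_\nu$ for the character of $V_\nu$, we obtain
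\[
\mathsf b_L=\mathsf b_{L-1}\,\bE\,\frac{s_{\nu'}(x)\,s_\nu(x^{-1})}{\dim V_{\nu'}\dim V_\nu}.
\]
The contraction $\Tr\pi_\nu(\sG)^*\pi_\nu(\sG)$ gives the same formula for $\mathsf a_L(\nu)$, with $\nu$ in place of $\nu'$.

Let $\mu$ be $\nu$ or $\nu'$. By the Weyl character formula and the Andr\'eief identity, $\bE\,s_\mu(x)s_\nu(x^{-1})$ is a constant times
\[
\det\Bigl(\frac1{y+\ell_b(\mu)-\ell_{b'}(\nu)}\Bigr)_{b,b'} .
\]
The integrals converge because $\ell_1(\nu)-\ell_n(\nu)<\kappa\le y$. Cauchy's determinant formula, normalized by the case $\mu=\nu=0$, evaluates the expectation as $F_y(\mu,\nu)\dim V_\mu\dim V_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\widehat\Psi_\varphi=\mathsf a_L(\nu)^{-1/2}\Psi_\varphi/\|\Psi_1\|$. By \eqref{eq:AUA},
\[
\langle f',S_L(e_{bb'})f\rangle=\int\overline{f'}\,(AX^LA^*)_{bb'}\,f\;e^{-\tr AA^*}dA\,dX .
\]
By $\rU(N)$-invariance we may set $A=W^{1/2}A_0$, where $W=AA^*$. Under the weight $|\Psi_1|^2$ the matrix $W$ is independent of $X$, with Wishart density proportional to $(\det W)^{\Lambda-n}e^{-\tr W}$. Moreover $\sG(X,A)=W^{1/2}\sG W^{-1/2}$.

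First integrate over $X$ using \eqref{eq:ab}. Then use that $W/\Lambda\to1$ in probability, and that all moments of $W/\Lambda$ and of its inverse stay bounded as $L\to\infty$. This shows that $\widehat\Psi$ is asymptotically isometric, and that
\[
\langle\widehat\Psi_{\varphi'},S_L(t)\widehat\Psi_\varphi\rangle
=\frac{\Lambda\,\mathsf b_L}{\sqrt{\mathsf a_L(\nu)\mathsf a_L(\nu')}}\Bigl(\int\overline{\varphi'}\,u(t)\,\varphi\,du+o(1)\Bigr).
\]
With $x_b=\ell_a(\nu)-\ell_b(\nu)$ we have
\[
\frac{F_y(\nu',\nu)^2}{F_y(\nu,\nu)F_y(\nu',\nu')}
=\Bigl(\frac y{y+1}\Bigr)^2\prod_{b\ne a}\frac{(y+x_b)(y-x_b-1)}{(y+x_b+1)(y-x_b)} .
\]
The product of these factors over $y=\kappa,2\kappa,\dots,(L-1)\kappa$ is asymptotic to
\[
L^{-2n/\kappa}\,\Gamma\bigl(1+\tfrac1\kappa\bigr)^2\prod_{b\ne a}\frac{\gamma(x_b+1)}{\gamma(x_b)}=L^{-2\Delta}Z^2c_{\nu,a}^2 .\qedhere
\]
\end{proof}

\section{Conformal Limit, Part I: Energy Bounds}\label{sec:bounds}

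\subsection{Domain walls}

Fix classes $\fc=(\nu,d,\bar d)$ and $\fc'=(\nu',d',\bar d')$ of size at most $E$. Constants in this section do not depend on $E$ unless we say so. We estimate the block of $S_p$ from $\fc$ to $\fc'$ for $0<p\le3L/2$. Let $C_0$ be a sufficiently large constant, and assume for now that
\begin{equation}\label{eq:T}
T:=\lceil C_0E^8\rceil\le L/4 .
\end{equation}
Since $U$ only adds boxes, \eqref{eq:bulk} shows that the block vanishes except in two cases:
\begin{itemize}
\item[(I)] $\nu'=\nu$ and $p\le2E$;
\item[(II)] $\nu'=\nu+\epsilon_a$ for some $a$, and $|p-L|\le2E$.
\end{itemize}

Call an admissible weight $\eta$ \emph{intermediate at time $m$} if $\lambda\le\eta\le\mu$ for some $\lambda\in\fc$ and $\mu\in\fc'$, and $|\eta|=|\lambda|+m$. Let $Q_m$ be the projection onto the sum of these $\cK_\eta$. The block of $U^p$ from $\fc$ to $\fc'$ is
\[
U_{p-1}\cdots U_1U_0,\qquad U_m=Q_{m+1}UQ_m .
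\]

All blocks of an intermediate weight have entries $O(E)$. Consider the blocks with $E<b\le L-E$. In case (I) they all equal $\nu$, and we put $m_*=L$. In case (II) we put $m_*=\min(m,L-m)$, and consider only times with $m_*\ge T$. Then admissibility shows that these blocks equal $\nu'$ for $b\le w$ and $\nu$ for $b>w$, where $w=m+O(E)$. We call $w$ the position of the \emph{wall}.

By Lemma \ref{lem:edges} there is $R=C_1E$ with the following property. On $\cK_\eta$, all eigenvalues of $D$ and $D'$ lie within $R$ of $\Lambda$ or of $0$, except for those that come from the wall in case (II). These are
\[
\beta=\kappa(L-w-1)+n+\ell_a(\nu)=\kappa(L-m)+O(E)\quad\text{for }D,\qquad\beta+\kappa\quad\text{for }D'.
\]
Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $D$ for $[\Lambda-R,\Lambda+R]$ and $[-R,R]$. Put $\Pi_0=1-\Pi_+-\Pi_-$ and $\Pi'_x=U\Pi_xU^{-1}$. Thus $\Pi_x$ records whether the next box is added at the top, at the bottom or at the wall, and $\Pi'_x$ records the same for the previous box. We have $U_m\Pi_x=\Pi'_xU_m$.

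\begin{lemma}\label{lem:wall}
On $\cK_\eta$ we have
\begin{equation}\label{eq:a}
\|\Pi_-\sA\|+\|\sA^*\Pi'_+\|\le CEL^{-1/2},\qquad\|\Pi_-\Pi'_+\|\le CE^2L^{-2}.
\end{equation}
In case {\rm(II)} we also have
\begin{align}
\|\Pi_0\Pi'_+\|+\|\Pi_-\Pi'_0\|&\le C(E/m_*)^{3/2},\label{eq:b}\\
\|\Pi_0\Pi'_0\|&\le\vartheta_m:=\exp\Bigl(-\frac\Delta{2m}-\frac\Delta{2(L-m)}+\frac{CE}{m_*^2}\Bigr).\label{eq:theta}
\end{align}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:spectrum}(3), $\sA^*\sA=\Lambda+O(E)$. For a unit vector $\psi$ in the range of $\sA$, equation \eqref{eq:lax} therefore gives
\[
\langle\psi,(\Lambda+R-D)\psi\rangle+\langle\psi,(D'+R)\psi\rangle\le CE .
\]
Both operators are nonnegative. Hence $\|(1-\Pi_+)\psi\|^2$ and $\|(1-\Pi'_-)\psi\|^2$ are at most $CE/m_*$. It follows that
\begin{equation}\label{eq:A0}
\|\Pi_0\sA\|+\|\sA^*\Pi'_0\|\le C(EL/m_*)^{1/2}.
\end{equation}
If $C_0$ is large, it also follows that $\Pi_+\sA$ and $\Pi'_-\sA$ are bounded below by $\frac12\sqrt\Lambda$.

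Now use
\[
\Pi_x(D-D'+k)\Pi'_y=(\Pi_x\sA)(\sA^*\Pi'_y).
\]
For $x=y=\pm$ the left side has norm $O(E)$. With the two lower bounds, this gives the first estimate in \eqref{eq:a}. For $x\ne y$ the left side equals $\zeta\,\Pi_x\Pi'_y$ up to an error of norm at most $CE\|\Pi_x\Pi'_y\|$. Here $|\zeta|=\Lambda$ if $\{x,y\}=\{+,-\}$, and otherwise $|\zeta|\in\{\beta,\Lambda-\beta\}$, so that $|\zeta|\ge m_*$. Therefore
\[
\|\Pi_x\Pi'_y\|\le2|\zeta|^{-1}\|\Pi_x\sA\|\,\|\sA^*\Pi'_y\| .
\]
With \eqref{eq:A0} this proves the rest of \eqref{eq:a}, and \eqref{eq:b}.

For \eqref{eq:theta}, let $\psi=\Pi'_0\psi$ be a unit vector and put $Y=D-\beta-n$. Since $D'\psi=(\beta+\kappa)\psi$, equation \eqref{eq:lax} reads $Y\psi=\sA\sA^*\psi$. With $\Lambda'=\Lambda+CE\ge\|\sA^*\sA\|$ we get
\[
\|Y\psi\|^2\le\Lambda'\|\sA^*\psi\|^2=\Lambda'\langle\psi,Y\psi\rangle,\qquad\text{that is,}\qquad\langle\psi,Y(\Lambda'-Y)\psi\rangle\ge0 .
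\]
The operator $Y(\Lambda'-Y)$ is negative on the range of $\Pi_-$. It is at most $-n\Lambda$ on the range of $\Pi_0$, and at most $(\Lambda-\beta+CE)(\beta+CE)$ on the range of $\Pi_+$. Hence $\|\Pi_0\psi\|^2\le(1+x)^{-1}$, where
\[
x=\frac{n\Lambda}{(\Lambda-\beta+CE)(\beta+CE)}=\frac\Delta m+\frac\Delta{L-m}+O\Bigl(\frac E{m_*^2}\Bigr).\qedhere
\]
\end{proof}

\subsection{The sum over paths}

\begin{proposition}\label{prop:I}
In case {\rm(I)} the block of $\bS_p$ has norm at most $CE^3$. Put $\bS_p^\pm=\sA^*(U\Pi_\pm)^p\sA$. Then, with constants depending on the classes,
\begin{equation}\label{eq:split}
\bS_p=\bS_p^++\bS_p^-+O(1/L),\qquad\bM_{p,0}=\bS_p^++O(1/L).
\end{equation}
Moreover $\bM_{1,-1}$ is bounded on each fixed class.
\end{proposition}

\begin{proof}
Insert $1=\Pi_++\Pi_-$ before each of the $p$ steps. By \eqref{eq:AUA} and \eqref{eq:a}, the two terms $\bS_p^\pm$ have norm at most $CE$.

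Group the other terms that start with $+$ by the time of their first $-$. Each group contains a factor $\Pi_-\Pi'_+$, so it has norm at most $CE^2/L$. Group the other terms that start with $-$ by the time of their last $+$. Each group contains either $\Pi_-\Pi'_+$, or both $\Pi_-\sA$ and $\sA^*\Pi'_+$. It again has norm at most $CE^2/L$. There are at most $2p\le4E$ groups. This proves the assertions about $\bS_p$.

The same expansion applies to $\bM_{p,0}$, because $D/\Lambda$ commutes with $\Pi_\pm$ and equals $\Pi_++O(1/L)$. Finally, $\bM_{1,-1}=\Lambda^{-1}\sA^*D'\sA$ is bounded by \eqref{eq:a}, since $\|D'\Pi'_-\|\le R$.
\end{proof}

\begin{proposition}\label{prop:II}
In case {\rm(II)} the block of $\bS_p$ has norm at most $CE^{10}L^{1-\Delta}$.
\end{proposition}

\begin{proof}
By \eqref{eq:AUA} it suffices to prove that $\|U_{L-T}\cdots U_T\|\le CE^{10}L^{-\Delta}$. Put $\Pi_e=\Pi_++\Pi_-$, and insert $1=\Pi_0+\Pi_e$ before each step.

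A step of type $e$ adds a box in one of the first or last $CE$ blocks. The sum of the entries of $\eta$ in these blocks lies between its values for $\fc$ and $\fc'$, which differ by $O(E)$. So a nonzero term has at most $CE$ steps of type $e$.

Let $m<m'$ be two consecutive times of type $0$ in such a term. Between them stands the operator
\[
\Pi_0\,(U_{m'-1}\Pi_e)\cdots(U_{m+1}\Pi_e)\,\Pi'_0\,Q_{m+1}.
\]
If $m'=m+1$, its norm is at most $\vartheta_{m+1}$. If $m'>m+1$, we call it an excursion, and split it according to the first occurrence of $\Pi_-$. There are three possibilities. If the first step is $-$, there is a factor $\Pi_-\Pi'_0$. If the first $-$ comes later, there is a factor $\Pi_-\Pi'_+$. If there is no $-$, there is a factor $\Pi_0\Pi'_+$. By Lemma \ref{lem:wall} the norm of an excursion is at most $CE^3m_*^{-3/2}$.

A product of $CE$ factors $\vartheta_i$ is bounded below by a positive constant, because $i_*\ge T$. So the norm of an excursion is also at most $CE^3m_*^{-3/2}\prod_{m<i\le m'}\vartheta_i$. A term is determined by its first and last times of type $0$, and by the starting times and lengths of its excursions. Each of the two end times, and each length, takes at most $CE$ values. Hence
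\[
\|U_{L-T}\cdots U_T\|\le CE^2\prod_{m=T}^{L-T}\vartheta_m\prod_{m=T}^{L-T}\bigl(1+CE^4m_*^{-3/2}\bigr).
\]
The second product is bounded, since $T\ge E^8$. The first is at most $C(T/L)^\Delta\le CE^8L^{-\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Between two classes only one Fourier mode of $O^L$ contributes. If \eqref{eq:T} holds, the block has norm at most $CE^{10}$. This follows from Propositions \ref{prop:I} and \ref{prop:II}, from their adjoints for negative modes, and from Proposition \ref{prop:spectrum}(3) for the zero mode. If \eqref{eq:T} fails, the same bound follows from $\|\bS_p\|\le CL$. By Proposition \ref{prop:spectrum}(2), the norm in the theorem is at most $C\bigl(\sum_\fc\|\fc\|^{10-q}\bigr)^2$. The classes lie in $\bZ^{n+2}$, so the sum converges.
\end{proof}

\section{Conformal Limit, Part II: Operators}\label{sec:limit}

\subsection{Currents and the primary field}

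\begin{theorem}\label{thm:limit}
There are unitary identifications $\cH^L_\fc\cong\cW_\fc$, each defined for large $L$, under which every matrix element of $\sH_L$, $j^L(t;\theta)$ and $g^L(t;\theta)$ converges to that of $\sH$, $j(t;\theta)$ and $g(t;\theta)$.
\end{theorem}

\begin{proof}
The dependence on $\theta$ is determined by the classes, so we take $\theta=0$. By Proposition \ref{prop:spectrum}(1) we can identify $\cH^L_\fc$ with a fixed Hilbert space $\mathcal V_\fc$ of dimension $\dim\cW_\fc$, and $\sH_L$ has the required limit. For the top levels take $\mathcal V_{\nu,0,0}=\cP_\nu$, using the unitary part of $\widehat\Psi$.

By Section \ref{sec:bounds}, any sequence $L\to\infty$ has a subsequence along which all matrix elements of $\mathring S_p$, $\bM_{1,-1}$ and $g^L(t;0)$ converge. We keep the name $\mathring S_p$ for the first limit, and call the last one $\phi(t)$. We shall show that unitary maps $\mathcal V_\fc\to\cW_\fc$ carry these limits to the WZW operators. This suffices. It implies that on any finite set of classes the error, minimized over the identifications, tends to zero. A diagonal argument then gives the theorem.

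\medskip\noindent\emph{Step 1: the currents.}
For $p\in\bZ$ choose $m\ge1$ and $m'\le-1$ with $m+m'=p$, and put
\begin{equation}\label{eq:Jbar}
\bar{\mathbf J}_p=\lim\bigl(k(m-1)\delta_{p,0}-\bM_{m,m'}\bigr),\qquad J_{-p}=\mathring S_p-\bar J_p .
\end{equation}
For such $m,m'$ the right side of \eqref{eq:shift} tends to $-k\delta_{p,0}$. So the choice does not matter. For $p>0$, equations \eqref{eq:shift} and \eqref{eq:split} give
\[
\bM_{p+1,-1}=\bM_{p,0}-\bS_p+O(1/L)=-\bS_p^-+O(1/L).
\]
It follows that the limits exist, and $\bar{\mathbf J}_p^*=\bar{\mathbf J}_{-p}$. For $p>0$ the operator $\bS_p^-$ lowers $\bar d$ by $p$, while $\bS_p^+$ raises $d$ by $p$. Hence, for every $p\in\bZ$, the operators $J_p$ and $\bar J_p$ preserve $\nu$ and change $(d,\bar d)$ by $(-p,0)$ and $(0,-p)$.

Take \eqref{eq:comm} with $q\ge0$ fixed, $m\ge1$ and $m'+q\le-1$. No zero mode occurs in the sum over $i$, so that sum disappears in the limit. What remains is
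\[
[\mathring S_q(t),\bar{\mathbf J}_p]=\bar{\mathbf J}_{p+q}\,t-t\,\bar{\mathbf J}_{p+q}+q\,\delta_{p+q,0}\,(kt+\tr t).
\]
Equivalently,
\begin{equation}\label{eq:SJ}
[J_{-q}(t)+\bar J_q(t),\bar J_p(s)]=\bar J_{p+q}([t,s])+q\,\delta_{p+q,0}\,(t,s).
\end{equation}
Taking adjoints extends this to $q<0$.

For $q\ne0$, comparing degrees in \eqref{eq:SJ} shows that $[J_{-q},\bar J_p]=0$ and that $[\bar J_q,\bar J_p]$ is given by \eqref{eq:KM}. By antisymmetry \eqref{eq:KM} holds also for $q=0$ and $p\ne0$, and then \eqref{eq:SJ} gives $[J_0,\bar J_p]=0$. For traceless $s$, the operator $\bar J_0(s)$ is a combination of commutators $[\bar J_1,\bar J_{-1}]$ and a scalar. So the Jacobi identity gives \eqref{eq:KM} for $p=q=0$ when one argument is traceless. The case $s=t=1$ is trivial. Then \eqref{eq:SJ} gives $[J_0,\bar J_0]=0$. Finally, $[\mathring S_q(t),\mathring S_p(s)]=\mathring S_{p+q}([t,s])$ shows that $J$ also satisfies \eqref{eq:KM}.

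\medskip\noindent\emph{Step 2: the modules.}
By \eqref{eq:zero}, $\bM_{1,-1}=-\Lambda^{-1}\bS_0\mathbf r$ on $\cP_\nu$. Hence $\bar J_0=r$ and $J_0=l$ there. The positive modes annihilate $\cP_\nu$. By unitarity, $\cP_\nu$ generates a copy of $\mathbb L_\nu\otimes\mathbb L_{\nu^*}$. Since $\dim\mathcal V_\fc=\dim\cW_\fc$, this copy is all of $\bigoplus_{d,\bar d}\mathcal V_{\nu,d,\bar d}$. This identifies $\mathcal V_\fc$ with $\cW_\fc$, and the limit of $j^L$ with $j$.

\medskip\noindent\emph{Step 3: the Ward identities.}
Fix two classes with $|\nu'|=|\nu|+1$, and let $P=L+O(1)$ be the difference of their degrees. For fixed $m\ge1$ and $m'\le-1$, equation \eqref{eq:comm} gives
\begin{align*}
[S_{P-m-m'}(t),\bM_{m,m'}]&=\bM_{m,P-m}\,t-t\,\bM_{P-m',m'}\\
&\quad-\Lambda^{-1}\Bigl(\sum_{i=m}^{P-m'-1}\bS_i\,t\,\bS_{P-i}+(P-m-m')(\tr t)\,\bS_P\Bigr).
\end{align*}
Replace $m$ by $m+1$, or $m'$ by $m'-1$. By \eqref{eq:shift}, the entries of the right side change by $\Lambda^{-1}$ times a fixed linear combination of the operators $S_P$, $S_mS_{P-m}$ and $S_{P-m'}S_{m'}$. Since $m,m'\ne0$, Propositions \ref{prop:I} and \ref{prop:II} show that this change is $O(L^{-\Delta})$ between our classes.

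Multiply by $L^{\Delta-1}$ and pass to the limit. By \eqref{eq:Jbar}, we find that $[\phi(t),\bar J_p(s)]$ does not depend on $p$. We also have $[\mathring S_p(s),\phi(t)]=\phi([s,t])$. So $\phi(t)$ commutes with all $\bar J_p-\bar J_0$ and $J_p-J_0$.

By Theorem \ref{thm:A}, $\phi$ satisfies \eqref{eq:top}. Its other matrix elements between top levels vanish, because $U$ only adds boxes. Now $l(s)u(t)=u(st)$ and $r(s)u(t)=-u(ts)$. So the fields
\[
[J_0(s),\phi(t)]-\phi(st),\qquad[\bar J_0(s),\phi(t)]+\phi(ts)
\]
vanish between top levels. By the Jacobi identity they commute with all $J_p-J_0$ and $\bar J_p-\bar J_0$. They are zero by Lemma \ref{lem:unique}. Thus $\phi$ satisfies \eqref{eq:primary}, and $\phi=g$.
\end{proof}

\subsection{Correlation functions}\label{subsec:corr}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:limit}, the bound of Theorem \ref{thm:B} holds for the WZW fields as well. So the right sides are well defined.

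Let $Q^E$ be the projection onto the classes of size at most $E$. By Proposition \ref{prop:spectrum}(2), for $\operatorname{Re}\tau>0$ the operators $(1+\sH_L)^{2q}e^{-\tau\sH_L}$ are bounded in trace norm. For the same reason their products with $1-Q^E$ tend to zero in trace norm as $E\to\infty$, uniformly in $L$. The same is true on $\cW$.

By Theorem \ref{thm:B} we may therefore insert $Q^E$ next to every exponential, with an error that is uniformly small. The resulting finite sums converge by Theorem \ref{thm:limit}.

The ground state correlation functions are holomorphic in the $\tau_i$. By Theorem \ref{thm:B} they are bounded by $C\prod_i(1+1/\operatorname{Re}\tau_i)^{2q}$, uniformly in $L$. Pointwise convergence with such a bound implies convergence of the boundary values as tempered distributions.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Locality and structure constants}\label{subsec:locality}

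For a primary field $g$ put $g^+(t)=g(t)$ and $g^-(t)=g(\bar t)^*$, and let
\[
g^\pm_z(t)=z^{\cL_0}\bar z^{\bar\cL_0}\,g^\pm(t)\,z^{-\cL_0}\bar z^{-\bar\cL_0}.
\]
We call $g$ \emph{local} if, for all signs $\sigma_1,\sigma_2$ and all finite energy vectors $v,v'$, the two series
\begin{equation}\label{eq:orders}
\langle v',g_1^{\sigma_1}(t_1)\,g_z^{\sigma_2}(t_2)v\rangle\quad(0<|z|<1),\qquad
\langle v',g_z^{\sigma_2}(t_2)\,g_1^{\sigma_1}(t_1)v\rangle\quad(|z|>1)
\end{equation}
are restrictions of one real analytic function on $\bC\setminus\{0,1\}$. This is the crossing condition by which the WZW correlation functions are determined in \cite{KZ}.

\begin{proof}[Proof of Theorem \ref{thm:D}]
The Ward identities reduce both series to top levels in the same way. So let $v\in\cP_\nu$ and $v'\in\cP_{\nu''}$. Let $V_i$ be $\bC^n$ or its dual according to $\sigma_i$, and put
\[
M=\Hom_{\rU(n)}(V_1\otimes V_2\otimes V_\nu,V_{\nu''}).
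\]
This space has an orthonormal basis of coisometries $\xi_\eta$, indexed by the constituent $V_\eta\subset V_2\otimes V_\nu$ through which they factor. It has a second such basis $\tilde\xi_\eta$, indexed by constituents of $V_1\otimes V_\nu$.

The Knizhnik-Zamolodchikov equation \cite{KZ,Wassermann} says that the contribution of each intermediate module to \eqref{eq:orders}, divided by $|z|^\Delta$, solves
\begin{equation}\label{eq:KZ}
\kappa\,z\,\partial_zf=f\circ\Bigl(\Omega_{23}+\frac z{z-1}\Omega_{12}\Bigr),\qquad f(z)\in M,
\end{equation}
in $z$, and the complex conjugate equation in $\bar z$. Since $\nu,\nu''\in P_k$, any two exponents at $0$, and any two at $\infty$, differ by less than $1$. Let $f_\eta$ and $\tilde f_\eta$ be the solutions with leading coefficients $\xi_\eta$ at $0$ and $\tilde\xi_\eta$ at $\infty$.

Under $\cP_\nu=V_\nu\otimes\overline{V_\nu}$, multiplication of functions followed by projection to $\cP_\eta$ is the tensor product of a Clebsch-Gordan coisometry with its conjugate. So by \eqref{eq:top} the two series in \eqref{eq:orders} are matrix elements of
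\begin{equation}\label{eq:blocks}
|z|^\Delta\sum_\eta w_\eta\,f_\eta\otimes\overline{f_\eta}\qquad\text{and}\qquad
|z|^\Delta\sum_\eta\tilde w_\eta\,\tilde f_\eta\otimes\overline{\tilde f_\eta}.
\end{equation}
Here $w_\eta$ and $\tilde w_\eta$ are the products of the two structure constants along $\nu\to\eta\to\nu''$. They are zero if $\eta\notin P_k$. Each sum is single valued on its own domain, so we must show that the two agree after continuation to $\bC\setminus[0,\infty)$.

Taking adjoints and exchanging the fields, we may assume $\sigma_2=+$. We use $\gamma(-x)=1/\gamma(x)$, and write $\ell_a=\ell_a(\nu)$. If $\dim M=1$, then $f$ and $\tilde f$ differ by a phase, and the condition is $w=\tilde w$.

\smallskip\noindent\emph{Case 1: $\sigma_1=-$ and $\nu''=\nu$.}
Here $-\Omega_{12}$ is positive of rank one on $M$, so Lemma \ref{lem:barnes} applies. The exponents at $0$ are $\ell_a/\kappa$ for $\nu+\epsilon_a$ dominant. Those at $\infty$ are $(\ell_b-1)/\kappa$ for $\nu-\epsilon_b$ dominant. Omitted indices cancel in pairs in the products of the lemma, because $\nu_b=\nu_{b+1}$ means $\ell_b-1=\ell_{b+1}$. So the coefficients in the lemma are
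\[
\prod_{b=1}^n\frac{\gamma(\ell_a-\ell_b+1)}{\gamma(\ell_a-\ell_b)}=\gamma(n)\,c_{\nu,a}^2,\qquad
\prod_{a=1}^n\frac{\gamma(\ell_a-\ell_b+1)}{\gamma(\ell_a-\ell_b)}=\gamma(n)\,c_{\nu-\epsilon_b,b}^2 .
\]
If the intermediate weight is outside $P_k$, the product contains $\gamma(\kappa)=0$. Thus the coefficients are $\gamma(n)w_\eta$ and $\gamma(n)\tilde w_\eta$, as required.

\smallskip\noindent\emph{Case 2: $\sigma_1=-$ and $\nu''=\nu+\epsilon_a-\epsilon_b$ with $a\ne b$.}
If $M\ne0$, then $\dim M=1$, and both $\mu=\nu-\epsilon_b$ and $\nu+\epsilon_a$ lie in $P_k$. The condition is
\[
c_{\mu+\epsilon_b,a}\,c_{\mu+\epsilon_a,b}=c_{\mu,a}\,c_{\mu,b}.
\]
With $x=\ell_a(\mu)-\ell_b(\mu)$ we have $c^2_{\mu+\epsilon_b,a}/c^2_{\mu,a}=\gamma(x)^2/\bigl(\gamma(x-1)\gamma(x+1)\bigr)$. Exchanging $a$ and $b$ inverts this ratio, which proves the condition.

\smallskip\noindent\emph{Case 3: $\sigma_1=+$ and $\nu''=\nu+\epsilon_a+\epsilon_b$.}
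If $\dim M=1$, both orders have the same intermediate weight, and $w=\tilde w$. Let $\dim M=2$. Dividing $f$ by $(1-z)^{1/\kappa}$ replaces $\Omega_{12}$ by $\Omega_{12}-1$, which is negative of rank one. The exponents become $\ell_a/\kappa$, $\ell_b/\kappa$ at $0$ and $(\ell_b-1)/\kappa$, $(\ell_a-1)/\kappa$ at $\infty$. Put $x=\ell_a-\ell_b$. In both orders, Lemma \ref{lem:barnes} gives the channel $\eta=\nu+\epsilon_a$ the coefficient $\gamma(1)\gamma(x+1)/\gamma(x)$. By \eqref{eq:c}, $w_\eta=\tilde w_\eta$ equals $\gamma(x+1)/\gamma(x)$ times a factor symmetric in $a$ and $b$. This remains true if $\eta\notin P_k$, since then $x+1=\kappa$. Locality follows.

\smallskip\noindent\emph{Uniqueness.}
Let another local primary field have the constants $\varepsilon_{\nu,a}c_{\nu,a}$. In Case 1, the nonzero solutions $w_\eta^{1/2}f_\eta$ and $\tilde w_\eta^{1/2}\tilde f_\eta$ are related by a unitary matrix. By the last assertion of Lemma \ref{lem:barnes}, it has no zero entry. Locality of the new field says that this matrix conjugates $\operatorname{diag}|\varepsilon_{\nu,a}|^2$ to $\operatorname{diag}|\varepsilon_{\nu-\epsilon_b,b}|^2$. So all these moduli are equal.

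The set $P_k$ is a distributive lattice whose covering relations are the steps $\nu\to\nu+\epsilon_a$. Hence $|\varepsilon|$ is constant, and unless the field is zero we may normalize it to $1$. Case 2 then gives $\varepsilon_{\mu,b}\,\varepsilon_{\mu+\epsilon_b,a}=\varepsilon_{\mu,a}\,\varepsilon_{\mu+\epsilon_a,b}$. Any two saturated chains with the same ends are related by such squares. So $\varepsilon_{\nu,a}=\omega_{\nu+\epsilon_a}/\omega_\nu$ for some phases $\omega_\nu$.
\end{proof}

\begin{remark}
For $n=2$ the Gamma factors in \eqref{eq:c} are those that Zamolodchikov and Fateev obtained from crossing symmetry \cite{ZF}. In the gas they arise as the limits of the finite products in Lemma \ref{lem:product}.
\end{remark}

\subsection{Critical exponents}

\begin{corollary}
For $\tau>0$,
\[
\lim_{L\to\infty}\bigl\langle g^L(t;0)^*\,e^{-\tau\sH_L}\,g^L(t;\theta)\bigr\rangle
=\frac{\tr t^*t}n\,\bigl(2\cosh\tau-2\cos\theta\bigr)^{-n/(k+n)} .
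\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:C}, and use \eqref{eq:blocks} with $\nu=\nu''=0$. Here $c_{0,1}=1$, the solution of \eqref{eq:KZ} is $(1-z)^{-\Delta}$, and $\int|u(t)|^2du=\frac1n\tr t^*t$.
\end{proof}

The scaling dimension of the staggered spin density thus splits as
\[
\Delta=\frac{n^2-1}{n(k+n)}+\frac1{n(k+n)} .
\]
The first term belongs to $\mathrm{SU}(n)_k$ and the second to the charge boson. For $n=2$ the first term gives the decay exponent $3/(k+2)$ of Affleck and Haldane \cite{AH}.

\appendix
\section{A Hypergeometric Identity}\label{sec:app}

The following lemma is a normalized form of the invariant Hermitian form of the hypergeometric equation \cite{BH}. The same connection problem is solved in \cite{Wassermann}. We give a proof because the normalization matters. Put $\gamma_1(x)=\Gamma(1+x)/\Gamma(1-x)$, so that $\gamma(x)=\gamma_1(x/\kappa)$.

\begin{lemma}\label{lem:barnes}
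Let $P$ and $Q=P-vv^*$ be Hermitian matrices with eigenvalues $p_i$ and $q_j$. Assume that all these numbers are distinct, and that $|p_i-p_{i'}|<1$ and $|q_j-q_{j'}|<1$. Let $f_i$ and $\tilde f_j$ be the solutions of
\[
zf'=\Bigl(P-\frac z{z-1}vv^*\Bigr)f
\]
on $\bC\setminus[0,\infty)$ that are asymptotic to $(-z)^{p_i}$ at $0$, respectively to $(-z)^{q_j}$ at $\infty$, times a unit eigenvector of $P$, respectively of $Q$, with Frobenius expansions in integer steps. Then
\[
\sum_ia_i\,f_if_i^*=\sum_jb_j\,\tilde f_j\tilde f_j^*,\qquad
a_i=\frac{\prod_j\gamma_1(p_i-q_j)}{\prod_{i'}\gamma_1(p_i-p_{i'})},\quad
b_j=\frac{\prod_i\gamma_1(p_i-q_j)}{\prod_{j'}\gamma_1(q_{j'}-q_j)} .
\]
If $a_ib_j\ne0$, then $\tilde f_j$ occurs in $f_i$ with a nonzero coefficient.
\end{lemma}

\begin{proof}
Since $Q\le P$, we have $p_i-q_j>-1$. So both sides are continuous in $(P,v)$, and we may assume that no $p_i-q_j$ is an integer. We use
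\begin{equation}\label{eq:rank}
1+v^*(s-P)^{-1}v=\frac{\prod_j(s-q_j)}{\prod_i(s-p_i)} .
\end{equation}
Put $\mathrm s(x)=\pi^{-1}\sin\pi x$ and
\[
\hat f(s)=\frac{\prod_j\Gamma(s-q_j)}{\prod_i\Gamma(s-p_i)}\,(s-P)^{-1}v .
\]
By \eqref{eq:rank}, $(s+1-P)\hat f(s+1)=(s-Q)\hat f(s)$. This is the recursion for the coefficients of a series solution.

Consider the Barnes integral
\[
I_i(z)=\frac1{2\pi\sqrt{-1}}\int\frac{\hat f(s)\,(-z)^s}{\mathrm s(p_i-s)}\,ds
\]
along an upward contour that separates the poles $p_i+\bZ_{\ge0}$ from the poles $q_j-\bZ_{\ge0}$. Closing the contour to the right shows that $I_i$ is the Frobenius solution with leading term $\hat f(p_i)(-z)^{p_i}$. Closing it to the left gives
\begin{equation}\label{eq:conn}
I_i=\sum_j\frac{\tilde I_j}{\mathrm s(p_i-q_j)},
\end{equation}
where $\tilde I_j$ is the Frobenius solution at $\infty$ with leading term $(\operatorname{Res}_{q_j}\hat f)(-z)^{q_j}$.

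Let $w_i=\prod_j\mathrm s(p_i-q_j)\big/\prod_{i'\ne i}\mathrm s(p_i-p_{i'})$. The function
\[
\frac1{\mathrm s(s-q_j)\,\mathrm s(s-q_{j'})}\cdot\frac{\prod_m\mathrm s(s-q_m)}{\prod_i\mathrm s(s-p_i)}
\]
has period $1$ and decays at both ends of a period strip. So its residues sum to zero, which gives
\[
\sum_i\frac{w_i}{\mathrm s(p_i-q_j)\,\mathrm s(p_i-q_{j'})}=\delta_{jj'}\tilde w_j,\qquad
\tilde w_j=-\frac{\prod_{m\ne j}\mathrm s(q_j-q_m)}{\prod_i\mathrm s(q_j-p_i)} .
\]
With \eqref{eq:conn} we obtain $\sum_iw_iI_iI_i^*=\sum_j\tilde w_j\tilde I_j\tilde I_j^*$.

It remains to normalize. Let $v_i$ be the component of $v$ in the $p_i$-eigenspace of $P$. The residue of \eqref{eq:rank} at $p_i$ and its derivative at $q_j$ give
\[
\|v_i\|^2=\frac{\prod_j(p_i-q_j)}{\prod_{i'\ne i}(p_i-p_{i'})},\qquad
\|(q_j-P)^{-1}v\|^2=-\frac{\prod_{m\ne j}(q_j-q_m)}{\prod_i(q_j-p_i)} .
\]
Since $x\,\Gamma(x)^2\,\mathrm s(x)=\gamma_1(x)$, we get $w_i\|\hat f(p_i)\|^2=a_i$ and $\tilde w_j\|\operatorname{Res}_{q_j}\hat f\|^2=b_j$.

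By \eqref{eq:conn}, the coefficient of $\tilde f_j$ in $f_i$ has modulus $\|\operatorname{Res}_{q_j}\hat f\|\big/\|\mathrm s(p_i-q_j)\hat f(p_i)\|$. This is continuous and nonzero wherever $a_ib_j\ne0$.
\end{proof}

\end{document}
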